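\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\iso}{\operatorname{ch}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Explicit cubic expanders with cutoff: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of Markov chains has cutoff if its distance from equilibrium falls from almost $1$ to almost $0$ within a negligible fraction of the mixing time. Lubetzky and Sly constructed explicit cubic expanders on which the simple random walk has cutoff in total variation, and Ramanujan graphs were later shown to give further examples. We give a short proof of the theorem of Lubetzky and Sly that needs no optimal spectral bound. The graph is a stretched binary tree with the Margulis expander wired into its leaves, and the analysis consists of conditioning on the levels visited by the walk and applying Chebyshev's inequality to one martingale. Varying the amount of stretching gives cubic graphs with cutoff at any prescribed order from $\log n$ to $o(n^2)$.
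\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many Markov chains remain almost singular to their stationary distribution for a long time and then mix abruptly, a behavior known as \emph{cutoff}. For an irreducible aperiodic chain $(X_t)$ on a finite set, with stationary distribution $\pi$, put
\[ d(t)=\max_x\|\P_x(X_t\in\cdot)-\pi\|_\TV\,,\qquad \tmix(\epsilon)=\min\{t: d(t)<\epsilon\}\,,\]
where $\|\mu-\nu\|_\TV=\frac12\sum_x|\mu(x)-\nu(x)|$. The function $d$ is non-increasing. A sequence of chains has (worst-case, total-variation) cutoff when $\tmix(\epsilon)/\tmix(1-\epsilon)\to1$ for each $0<\epsilon<1$. The notion goes back to the work of Aldous, Diaconis and Shahshahani~\cite{AD,DS}; see~\cite{LevinPeres} for an introduction.

Our subject is the simple random walk (SRW) on a regular graph $G=(V,E)$, for which $\pi$ is uniform. Writing $\partial S$ for the set of edges between $S$ and its complement, the Cheeger constant of $G$ is
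\[ \iso(G)=\min_{\emptyset\ne S\subsetneq V}\frac{|\partial S|}{|S|\wedge|V\setminus S|}\,.\]
Graphs of fixed degree and growing size form a family of \emph{expanders} if their Cheeger constants stay bounded away from $0$.

Lubetzky and Sly proved that the SRW has cutoff on typical random regular graphs~\cite{LS-random}, and then gave the first explicit expanders with cutoff~\cite{LS}. Their graph is a tree with three different regions and two embedded expanders. It is analyzed in degree $5$, with separate arguments for high and low starting points, and is then modified to be cubic. Hermon, Lacoin and Peres~\cite{HLP} later used symmetry to simplify the analysis of related examples, for the lazy walk and with degrees up to $7$.

A second route was opened by Lubetzky and Peres~\cite{LP}, who established cutoff on all non-bipartite Ramanujan graphs. Other proofs and extensions were given by Hermon~\cite{Hermon}, Bordenave and Lacoin~\cite{BL}, Ozawa~\cite{Ozawa} and Altschuler~\cite{Altschuler}. Some of these arguments are short, but they require an essentially optimal spectrum or volume growth. To yield explicit cubic examples they must be combined with a much harder theorem, such as the constructions of Chiu~\cite{Chiu} and Morgenstern~\cite{Morgenstern}, which rest on proven cases of the Ramanujan conjecture, or the algorithm announced in~\cite{OpenAI}.

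Here we prove the theorem of~\cite{LS} directly. As the statement includes the existence of explicit expanders, some expander has to be supplied. We use the classical one of Margulis, whose spectral gap follows from elementary Fourier analysis, and any other positive value of the gap would serve equally well. In Section~\ref{sec:explicit} we define a simple $3$-regular graph $G(h,L)$, with order $L2^h$ vertices, for every odd $h\ge3$ and every integer $L\ge300$.

\begin{maintheorem}\label{thm:1}
The graph $G=G(h,L)$ has $\iso(G)\ge1/(30L)$. There is a number $T=T(h,L)\in[L^2h,6L^2h]$ such that, for each $0<\epsilon<1$, the SRW on $G$ satisfies
\[ \tmix(\epsilon)=T+O_\epsilon\big(L^2\sqrt h\big)\qquad\text{as $h\to\infty$, uniformly in $L$.}\]
In particular, the graphs $G(h,300)$ are explicit $3$-regular expanders with worst-case total-variation cutoff.
\end{maintheorem}

The idea is to reveal the sequence of tree levels visited by the walk. Given this sequence, no step increases the $L^2$-distance from the uniform distribution on the current level, and each passage through the expander contracts it. A walk started $k$ levels below the top has about $k/L$ bits to forget. It also has a head start of order $kL$ steps, which buys it order $k$ passages through the expander. So for large $L$ the head start always suffices, and one estimate covers all starting points. Neither the spectral gap of $G$ nor that of any part of the tree is needed.

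Stretching a tree and joining its leaves by an expander is taken from~\cite{LS}, where a related example without cutoff is attributed to Peres and Wilson. Passing to a quotient chain is in the spirit of~\cite{HLP}, and the conditioning resembles the conditioning on the distance in the covering tree in~\cite{LS-random,LP}. The monotone coupling and the hitting-time martingale that we apply to the levels are standard tools; for the general theory of cutoff in birth-and-death chains see~\cite{DLP}.

Since Theorem~\ref{thm:1} is uniform in $L$, the same graphs also recover the existence part of \cite[Theorem~2]{LS}, as we check in Section~\ref{sec:prescribed}.

\begin{maintheorem}\label{thm:2}
If $\log n\le t_n=o(n^2)$, then $h$ and $L$ can be chosen explicitly so that $G(h,L)$ has order $n$ vertices and its SRW has cutoff at a time of order $t_n$.
\end{maintheorem}

\section{One construction achieving cutoff}

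\subsection{Proof of Theorem~\ref{thm:1}: cubic expanders with cutoff}\label{sec:explicit}

Let $W=(\Z/q\Z)^2$ and consider the four permutations
\begin{align*}
\sigma_0(x,y)&=(x+2y,\,y)\,, & \sigma_1(x,y)&=(x+2y+1,\,y)\,,\\
\sigma_2(x,y)&=(x,\,y+2x)\,, & \sigma_3(x,y)&=(x,\,y+2x+1)\,.
\end{align*}
Let $H$ be the $8$-regular multigraph on $W$ with an edge between $w$ and $\sigma_jw$ for each $w$ and $j$. Its SRW applies one of the eight maps $\sigma_j^{\pm1}$ at random; call its (symmetric) transition matrix $P_H$. The following is the only result we quote.

\begin{theorem*}[{\cite{Margulis,GG,JM}; see \cite[Theorem~8.2]{HLW}}]
For every $q$ and every $f:W\to\mathbb R$ of mean zero, $\|P_Hf\|_2\le\frac{5\sqrt2}{8}\|f\|_2$.
\end{theorem*}

We use it with the weaker constant $\lambda=\frac89$. Put $b=hL$ and $q=2^{(h+1)/2}$. The graph $G=G(h,L)$ has levels $V_0,\ldots,V_{b+2}$, drawn from the top down, and is built as follows.
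\begin{enumerate}[\quad 1.]
\item \emph{Levels $0,\ldots,b$.} Level $0$ consists of two adjacent vertices. Grow a complete binary tree of depth $h$ from each of them, and subdivide every edge of these two trees into a path of length $L$. Turn each pair of paths descending from a common vertex into a ladder, by joining their interior vertices level by level.
\item \emph{Levels $b+1$ and $b+2$.} Identify the $2^{h+1}=q^2$ vertices of $V_b$ with $W$, say in lexicographic order. Hang an unstretched binary tree of depth $2$ from each $w\in W$, and label its leaves $(w,j)$ for $j\in\Z/4\Z$.
\item \emph{Edges between leaves.} Join $(w,j)$ to $(\sigma_jw,j+1)$ for all $w$ and $j$.
\end{enumerate}
The shift in $j$ rules out loops and parallel edges. The number $d_{ij}$ of neighbors in $V_j$ of a vertex of $V_i$ depends only on $i$ and $j$:
\[
\begin{array}{l|ccc}
 & d_{i,i-1} & d_{i,i} & d_{i,i+1}\\ \hline
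i=0 & 0&1&2\\
i\in\{L,2L,\ldots,b\}\cup\{b+1\} & 1&0&2\\
\text{all other } i<b & 1&1&1\\
i=b+2 & 1&2&0
\end{array}
\]
Thus $G$ is $3$-regular. It has a triangle at the top of each ladder, so it is not bipartite.

Write $n_i=|V_i|$ and $n_{\le i}=n_0+\cdots+n_i$. Then $n_i=2^{1+\lceil i/L\rceil}$ for $i\le b$, while $n_{b+1}=2n_b$ and $n_{b+2}=4n_b$. Each power of $2$ occurs at most $L$ times in this non-decreasing sequence, and $n_b$ occurs exactly $L$ times, so
\begin{equation}\label{eq:sizes}
n_{\le i}\le2Ln_i\,,\qquad Ln_b\le|V|\le3Ln_b\,.
\end{equation}

We first check that $G$ inherits the expansion of $H$.

\begin{lemma}\label{lem:exp}
We have $\iso(G)\ge1/(30L)$.
\end{lemma}
\begin{proof}
Let $S\subset V$ and $A=S\cap W$. Passing to the complement if necessary, assume that $|A|\le|W|/2$. It is enough to show that $|S|\le30L|\partial S|$.

Each edge of $H$ corresponds to a route of length $5$ in $G$ with the same endpoints (two steps down, one across, two up), and each edge of $G$ lies on at most four of these routes. Together with the spectral bound, this gives
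\[ 4|\partial S|\ge|\partial_HA|=8\langle\mathbf 1_A,(I-P_H)\mathbf 1_A\rangle\ge8(1-\lambda)|A|\Big(1-\frac{|A|}{|W|}\Big)\ge\frac49|A|\,.\]
Now place a unit mass on every vertex of $G$ and move it to $W$ along the trees: mass below $W$ moves up, and mass above $W$ moves down, splitting equally at each branching. Every vertex of $W$ receives $|V|/n_b\le3L$. An edge between levels $i-1$ and $i$ carries $n_{\le i-1}/n_i\le2L$ if $i\le b$, and at most $3$ otherwise. The mass that starts in $S$ either ends in $A$ or crosses $\partial S$, so $|S|\le3L(|A|+|\partial S|)\le30L|\partial S|$.
\end{proof}

Let $(X_t)$ be the SRW on $G$ and let $Y_t$ be the level of $X_t$. By the table, $(Y_t)$ is a birth-and-death chain. It moves from $i>0$ to $i-1$ with probability $\frac13$, and from $i$ to $i+1$ with probability $p_i=d_{i,i+1}/3\le\frac23$. We write $\P_k$ and $\E_k$ when $Y_0=k$. Call five consecutive steps a \emph{tour} if the levels along them are
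\[ b,\ b+1,\ b+2,\ b+2,\ b+1,\ b\,,\]
and let $N_t$ be the number of tours completed by time $t$. Distinct tours share no step. The next lemma bounds $d(t)$ in terms of $(Y_t)$ alone.

\begin{lemma}\label{lem:levels}
Let $\delta_k(t)=\E_k\big[1\wedge\sqrt{n_k}\,\lambda^{N_t}\big]$. Then $d(t)\le2\max_k\delta_k(t)$.
\end{lemma}
\begin{proof}
Let $u_i$ be the uniform distribution on $V_i$. Start the walk at $x\in V_k$ and condition on $Y_0,\ldots,Y_t$. The probability of any future sequence of levels is the same from all vertices of a given level. Hence the conditioned walk moves at each step to a uniformly chosen neighbor in the prescribed level.

Let $1+f_s$ be the density of the conditional law of $X_s$ with respect to $u_{Y_s}$, and let $\|f_s\|$ be the norm in $L^2(u_{Y_s})$. Then $f_s$ has mean zero and $\|f_0\|^2=n_k-1$. Since $n_id_{ij}=n_jd_{ji}$, the value $f_{s+1}(v)$ is the average of $f_s$ over the neighbors of $v$ in $V_{Y_s}$, and Jensen's inequality gives $\|f_{s+1}\|\le\|f_s\|$. In a tour, the walk goes from $w$ to $(w,j)$ with $j$ uniform, and ends at $\sigma_jw$ or $\sigma_{j-1}^{-1}w$ with equal probability. This is exactly one step of the SRW on $H$, so a tour starting at time $s$ gives $\|f_{s+5}\|=\|P_Hf_s\|\le\lambda\|f_s\|$. Therefore $\|f_t\|\le\sqrt{n_k}\,\lambda^{N_t}$.

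By Cauchy--Schwarz, the conditional law of $X_t$ is within $1\wedge\|f_t\|$ of $u_{Y_t}$ in total variation. Averaging, the law of $X_t$ is within $\delta_k(t)$ of $\sum_i\P_k(Y_t=i)u_i$. As $\pi=\sum_i\nu(i)u_i$, where $\nu(i)=n_i/|V|$ is the stationary distribution of $(Y_t)$, we get
\[ \|\P_x(X_t\in\cdot)-\pi\|_\TV\le\delta_k(t)+\|\P_k(Y_t\in\cdot)-\nu\|_\TV\,.\]

To bound the last term, run copies of the level chain from $0$, from $k$ and from $\nu$, using at each step one common uniform variable $U\in[0,1]$. A copy at $i$ moves to $i-1$ if $U<\frac13$ and $i>0$, moves to $i+1$ if $U>1-p_i$, and otherwise stays. Since $p_i\le\frac23$, two copies never move in opposite directions at once, so their order is preserved. Once the copy from $0$ has reached $b+2$, all three have merged. The last term is thus at most $\P_0(N_t=0)\le\delta_0(t)$.
\end{proof}

It remains to study the level chain. Let $g(k)$ be the expected time it takes to hit $b$ from $k$, and define
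\[ T=g(0)\,.\]
For $i<b$, the difference $e_i=g(i)-g(i+1)$ is the expected passage time from $i$ to $i+1$. Conditioning on the first step gives $p_ie_i=1+\frac13e_{i-1}$, with $e_{-1}=0$. Since $p_i=n_{i+1}/(3n_i)$, the solution is
\[ e_i=3n_{\le i}/n_{i+1}\,.\]
In the same way, $g(b+1)=9$ and $g(b+2)=12$. By \eqref{eq:sizes} we have $e_i\le6L$. For $L\le i<b$ we also have $e_i\ge\frac32L$, because each of the levels $i-L+1,\ldots,i$ has at least $n_{i+1}/2$ vertices. Hence $L^2h\le\frac32L(b-L)\le T\le6L^2h$, and for all levels $i,k$,
\begin{equation}\label{eq:g}
|g(i)-g(k)|\le6L|i-k|\,,\qquad T-g(k)\ge\tfrac32L(k-2L)\,.
\end{equation}
(For $k\le b$ the second bound holds even with $k-L$ in place of $k-2L$; the slack covers the last two levels.)

\begin{lemma}\label{lem:cutoff}
Let $12\le r\le h$ and let $t$ be an integer. With absolute implied constants,
\begin{align*}
d(t)&=O\big(h/r^2+2^{-r/6}\big) &&\text{if } t=T+rL^2\,,\\
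1-d(t)&=O\big(h/r^2+2^{-r/12}\big) &&\text{if } t=T-rL^2\,.
\end{align*}
\end{lemma}
\begin{proof}
Let $R=1+\frac13g(b-1)+\frac23g(b+1)\le2L+7\le3L$. In one step, the expected change of $g(Y_t)$ is $-1$ if $Y_t\ne b$ and $R-1$ if $Y_t=b$. So, with $J_t=\#\{0\le s<t:Y_s=b\}$,
\begin{equation}\label{eq:mart}
M_t=g(Y_t)-g(Y_0)+t-RJ_t
\end{equation}
is a martingale started at $0$. By \eqref{eq:g}, its increments have conditional variance at most $36L^2$. In both cases of the lemma $0\le t\le7L^2h$, so Chebyshev's inequality shows that the event $\mathcal E=\{|M_t|\le rL^2/2\}$ satisfies
\[ \P_k(\mathcal E^c)=O(h/r^2)\qquad\text{for every $k$.}\]

\emph{Upper bound.} Let $t=T+rL^2$ and $Y_0=k$. On $\mathcal E$, by \eqref{eq:mart}, \eqref{eq:g} and $g\ge0$,
\[ 3LJ_t\ge RJ_t\ge T-g(k)+\tfrac12rL^2\ge\tfrac32L(k-2L)+\tfrac12rL^2\,.\]
Hence on $\mathcal E$ the number of excursions from $b$ completed by time $t$ is at least
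\[ J_t-1\ge m:=\big\lceil k/2+(r/6-2)L\big\rceil\ge0\,.\]
By the strong Markov property the successive excursions from $b$ are independent, and each is a tour with probability $p=(\frac23)^3(\frac13)^2=\frac8{243}$. The number $B$ of tours among the first $m$ excursions is therefore binomial, and
\[ \E_k\lambda^B=\big(1-p(1-\lambda)\big)^m\le e^{-m/300}\le2^{-m/L}\le2^{-k/(2L)}\,2^{2-r/6}\,.\]
This is the reason for taking $L\ge300$. Since $N_t\ge B$ on $\mathcal E$ and $\sqrt{n_k}\le3\cdot2^{k/(2L)}$, we obtain
\[ \delta_k(t)\le\P_k(\mathcal E^c)+\sqrt{n_k}\;\E_k\lambda^B\le\P_k(\mathcal E^c)+12\cdot2^{-r/6}\]
for every $k$, and Lemma~\ref{lem:levels} gives the first estimate.

\emph{Lower bound.} Let $t=T-rL^2$ and $Y_0=0$. On $\mathcal E$, \eqref{eq:mart} gives $g(Y_t)\ge rL^2/2$. As $g(b)=0$, \eqref{eq:g} then forces $|Y_t-b|\ge rL/12>2$, that is, $Y_t\le i:=\lfloor b-rL/12\rfloor$. By \eqref{eq:sizes}, the levels $0,\ldots,i$ have stationary mass at most $2n_i/n_b\le4\cdot2^{-r/12}$. Therefore $d(t)\ge\P_0(\mathcal E)-4\cdot2^{-r/12}$.
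\end{proof}

Given $0<\epsilon<1$, apply each part of Lemma~\ref{lem:cutoff} with some $r\in[\alpha\sqrt h,\alpha\sqrt h+1]$ that makes $t$ an integer, where $\alpha=\alpha(\epsilon)$ is a large constant. For all large $h$, regardless of $L$, both error terms are smaller than $\epsilon\wedge(1-\epsilon)$, and so
\[ |\tmix(\epsilon)-T|\le(\alpha\sqrt h+1)L^2\,.\]
The right-hand side is $o(T)$ because $T\ge L^2h$. Together with Lemma~\ref{lem:exp}, this proves Theorem~\ref{thm:1}. \qed

\subsection{Proof of Theorem~\ref{thm:2}: prescribing the order of the cutoff time}\label{sec:prescribed}

Let $h$ be the least odd integer $h\ge3$ with $n^2h4^{-h}\le t_n$. Since $t_n=o(n^2)$ we have $h\to\infty$, and for large $n$ minimality gives
\[ n^2h4^{-h}\le t_n\le16n^2h4^{-h}\,.\]
As $t_n\ge\log n$, it follows that $4^h\le16n^2h/\log n$. This shows first that $h=O(\log n)$ and then that $2^h=O(n)$. Consequently $L=300\lceil n2^{-h}\rceil$ has order $n2^{-h}$. The graph $G(h,L)$ has $|V|\asymp L2^h\asymp n$, and by Theorem~\ref{thm:1} its SRW has cutoff at $T\asymp L^2h\asymp t_n$. \qed

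\section{Concluding remarks and open problems}

\begin{itemize}
\item The formulas for the $\sigma_j$ played no role. Any four permutations of $V_b$ for which $P_H$ has norm at most some fixed $\lambda<1$ on mean-zero functions give cubic expanders with cutoff, by the same proof, for any fixed $L\ge31/(1-\lambda)$.

\item The condition $t_n=o(n^2)$ in Theorem~\ref{thm:2} cannot be dropped. Lubetzky and Sly~\cite{LS} show, by a short test-function argument that we do not repeat, that a mixing time of order $n^2$ excludes cutoff on bounded-degree graphs.

\item Like the graphs of~\cite{LS}, ours are far from transitive, whereas the Ramanujan route~\cite{LP} provides transitive examples and a Gaussian limit profile. Peres conjectured that the lazy walk has cutoff on every family of transitive expanders of fixed degree. As far as we know this remains open; see~\cite{Altschuler} for a recent discussion. It would already be interesting to find one transitive family for which cutoff follows, as it does here, from an arbitrary spectral gap.
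\end{itemize}

\begin{thebibliography}{99}

\bibitem{AD} D. Aldous and P. Diaconis, \emph{Shuffling cards and stopping times}, Amer. Math. Monthly \textbf{93} (1986), 333--348.

\bibitem{Altschuler} D. J. Altschuler, \emph{Long-range expanders: construction and cutoff}, preprint (2026), arXiv:2609.14945.

\bibitem{BL} C. Bordenave and H. Lacoin, \emph{Cutoff at the entropic time for random walks on covered expander graphs}, arXiv:1812.06769.

\bibitem{Chiu} P. Chiu, \emph{Cubic Ramanujan graphs}, Combinatorica \textbf{12} (1992), 275--285.

\bibitem{DS} P. Diaconis and M. Shahshahani, \emph{Generating a random permutation with random transpositions}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981), 159--179.

\bibitem{DLP} J. Ding, E. Lubetzky and Y. Peres, \emph{Total variation cutoff in birth-and-death chains}, Probab. Theory Related Fields \textbf{146} (2010), 61--85.

\bibitem{GG} O. Gabber and Z. Galil, \emph{Explicit constructions of linear-sized superconcentrators}, J. Comput. System Sci. \textbf{22} (1981), 407--420.

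\bibitem{Hermon} J. Hermon, \emph{Cutoff for Ramanujan graphs via degree inflation}, Electron. Commun. Probab. \textbf{22} (2017), arXiv:1702.08034.

\bibitem{HLP} J. Hermon, H. Lacoin and Y. Peres, \emph{Total variation and separation cutoffs are not equivalent and neither one implies the other}, Electron. J. Probab. \textbf{21} (2016), arXiv:1508.03913.

\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. \textbf{43} (2006), 439--561.

\bibitem{JM} S. Jimbo and A. Maruoka, \emph{Expanders obtained from affine transformations}, Combinatorica \textbf{7} (1987), 343--355.

\bibitem{LevinPeres} D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed., American Mathematical Society, 2017.

\bibitem{LP} E. Lubetzky and Y. Peres, \emph{Cutoff on all Ramanujan graphs}, Geom. Funct. Anal. \textbf{26} (2016), 1190--1216.

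\bibitem{LS-random} E. Lubetzky and A. Sly, \emph{Cutoff phenomena for random walks on random regular graphs}, Duke Math. J. \textbf{153} (2010), 475--510.

\bibitem{LS} E. Lubetzky and A. Sly, \emph{Explicit expanders with cutoff phenomena}, Electron. J. Probab. \textbf{16} (2011), 419--435, arXiv:1003.3515.

\bibitem{Margulis} G. A. Margulis, \emph{Explicit constructions of expanders} (in Russian), Problemy Peredachi Informatsii \textbf{9} (1973), no.~4, 71--80.

\bibitem{Morgenstern} M. Morgenstern, \emph{Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$}, J. Combin. Theory Ser. B \textbf{62} (1994), 44--62.

\bibitem{OpenAI} OpenAI, \emph{Deterministic nonbipartite Ramanujan graphs in every fixed degree}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Ozawa} N. Ozawa, \emph{An entropic proof of cutoff on Ramanujan graphs}, Electron. Commun. Probab. \textbf{25} (2020), arXiv:2009.00837.

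\end{thebibliography}

\end{document}
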